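\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Fr}{\mathsf{F}}
\newcommand{\Un}{\mathsf{U}}
\newcommand{\Pa}{\mathsf{P}}
\newcommand{\AS}{\mathrm{AS}}
\newcommand{\fin}{\mathrm{fin}}

\title{Freed-Moore $K$-theory by two half-infinite matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gomi proved that the Fredholm formulation of the Freed-Moore $K$-theory
satisfies the Bott periodicity and agrees with the formulation by Karoubi's
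gradations. We prove both results by writing down the inverse maps, which
are given by two half-infinite matrices. The formulas respect all the
symmetries, so that no reduction to a point is needed. The only analytic
tool is the functional calculus, and no form of the Bott periodicity is
assumed.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}
\label{sec:introduction}

\subsection{Formulations of the Freed-Moore $K$-theory}

Freed and Moore \cite{F-M} introduced a twisted equivariant $K$-theory in
which a symmetry may act anti-linearly and may reverse the grading. It
contains the complex, real and `Real' theories. Gomi \cite{Go} developed it
on a local quotient groupoid $\X$ in the sense of \cite{FHT}, with twisting
data $\phi$ and $(\tau, c)$, in three formulations:
\begin{itemize}
\item
the group ${}^\phi K^{(\tau, c) + (p, q)}(\X)$, made of skew-adjoint
Fredholm families which anti-commute with the Clifford algebra $Cl_{p, q}$;

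\item
the group ${}^\phi \K^{(\tau, c) + (p, q)}(\X)$, made of gradations which
differ compactly from a fixed grading $\epsilon$;

\item
the group ${}^\phi \K^{(\tau, c) + (p, q)}_G(X)_{\fin}$, made of Karoubi's
triples of finite rank \cite{Kar}, when $\X = X/\!/G$ with $G$ finite and
$X$ compact Hausdorff.
\end{itemize}
The group ${}^\phi K^{(\tau, c) - n}(\X)$ is defined by Fredholm families on
$\X \times [0, 1]^n$ which are invertible on the boundary.

\subsection{The purpose of this paper}

\subsubsection{Statement}

Our purpose is to give a short proof of the following main results of
\cite{Go} (Theorem 4.11, Theorem 3.8 with Corollary 3.9, and Theorem 4.20).
The twist $\acute{\tau}$ is $\tau$ with its sign changed on pairs of arrows
which both have $c = -1$.

\begin{thm} \label{thm:main}
Let $\X$ be a local quotient groupoid with arbitrary twisting data $\phi$
and $(\tau, c)$, and let $p, q, n \ge 0$.
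\begin{itemize}
\item[(a)]
The map $\vartheta(A) = -e^{\pi A}\epsilon$ induces a natural isomorphism
$$
{}^\phi K^{(\tau, c) + (p, q)}(\X) \cong
{}^\phi \K^{(\acute{\tau}, c) + (q, p)}(\X).
$$

\item[(b)]
The iterated Atiyah-Singer map induces a natural isomorphism
$$
{}^\phi K^{(\tau, c) + (n, 0)}(\X) \cong {}^\phi K^{(\tau, c) - n}(\X).
$$
These groups have period $8$ in $n$, and period $2$ if $\phi$ is trivial.

\item[(c)]
For a finite group $G$ acting on a compact Hausdorff space $X$, the
stabilization of triples induces an isomorphism
$$
\jmath : {}^\phi \K^{(\tau, c) + (p, q)}_G(X)_{\fin} \longrightarrow
{}^\phi \K^{(\tau, c) + (p, q)}(X/\!/G).
$$
\end{itemize}
\end{thm}

The substance lies in (a) and (b), which we prove for any topological
groupoid and any twisted bundle $E$ isomorphic to
$E \oplus \Pi E \oplus E \oplus \cdots$. Part (c) is an approximation
argument, included to complete the comparison. The Thom isomorphism of
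\cite{Go} is not treated here.

\subsubsection{Method}

Both proofs rest on the fact that neighbors in the chain
$E \oplus \Pi E \oplus E \oplus \cdots$ can be paired in two ways, one of
which leaves the first term alone.
\begin{itemize}
\item
Given a unitary $U$, we use one pairing where $\mathrm{Re}\,U < 0$ and the
other where $\mathrm{Re}\,U > 0$. The resulting tridiagonal matrix
\eqref{eq:first_chain} inverts $A \mapsto e^{\pi A}$, and this proves (a).

\item
Given a loop $A_t$ of Fredholm operators, we place
$A_t, -A_{t - \delta}, A_{t - 2\delta}, \ldots$ along the chain and compare
the two pairings. The resulting matrix \eqref{eq:second_chain} converts
loops into pairs of complex structures. Together with the first matrix, it
proves (b).
\end{itemize}

\subsubsection{Earlier work}

The proofs of (a) and (b) in \cite{Go} reduce the groupoid to an orbit by
slices, and the orbit to a point by a Mackey decomposition and a
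classification of twists. On the point, they stratify spaces of unitaries by
rank and appeal to Atiyah and Singer \cite{A-Si}. None of these steps occurs
below.

For $C^*$-algebras, the analogue of (a) is due to Roe \cite{Roe} and Kubota
\cite{Ku1}. The closest work is that of Bourne, Kellendonk and Rennie
\cite{BKR}, whose explicit inverse is an unbounded Cayley transform on a
Hilbert module. Their proof uses Kasparov's stabilization theorem, together
with excision and Morita invariance for van Daele $K$-theory. The relation
to the Bott periodicity and the spectral flow is studied in \cite{BCDR}.
Prokhorova \cite{Pr} compares spaces of Fredholm operators and unitaries by
a covering argument. Other routes to the periodicity use elliptic operators
\cite{A}, quasifibrations \cite{Be}, or group completion \cite{Ar-St}.

Several ideas below are borrowed. The exponential map, and the factorization
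of the Atiyah-Singer map through it, come from \cite{A-Si}. The matrix
\eqref{eq:first_chain} is an operator-valued, fully dimerized form of the
Rice-Mele chain \cite{R-M}; for the relation between the edge spectrum of
such a chain and the exponential map, see \cite{P-SB}. The re-pairing in
\eqref{eq:second_chain} is an Eilenberg swindle modeled on Kitaev's pump for
invertible phases \cite{G-J,Ku2}, and the subdivision of a path recalls
Phillips' definition of the spectral flow \cite{Ph}.
Lemma \ref{lem:stabilization} is the contraction of Dixmier and Douady
\cite{D-D}, and the rotation in Lemma \ref{lem:pair} is standard in graded
$K$-theory (cf.\ \cite{BKR}, \S 2). What we contribute is the use of the two
matrices as inverses, which we have not found in the literature.

\subsection{Outline of the paper}

In \S\ref{sec:cycle}, we fix the definitions and prove two lemmas on direct
sums. Parts (a), (b) and (c) of Theorem \ref{thm:main} are proved in
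\S\ref{sec:Karoubi}, \S\ref{sec:Bott} and \S\ref{sec:finite}, respectively.

As a convention, $I = [0, 1]$ and Hilbert spaces are separable. The twisting
data are given on a groupoid locally equivalent to $\X$, on which the
$K$-groups are by definition formed. We call this groupoid $\X$ again.


\section{Twisted bundle and cycle}
\label{sec:cycle}

\subsection{Twisted bundle}

The twisting data consist of continuous homomorphisms
$\phi, c : \X_1 \to \{ \pm 1 \}$, a Hermitian line bundle $L \to \X_1$, and
associative unitary products
$\tau : L_f \otimes {}^{\phi(f)}L_{f'} \to L_{ff'}$, where ${}^{-1}L$ means
the complex conjugate. A \textit{twisted bundle with $Cl_{p, q}$-action},
or a \textit{bundle} for short, is a complex Hilbert bundle $E \to \X_0$
with the following strongly continuous data.
\begin{itemize}
\item
Mutually anti-commuting unitaries
$\epsilon, \gamma_1, \ldots, \gamma_{p+q}$, where $\epsilon^2 = 1$,
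$\gamma_j^2 = -1$ for $j \le p$, and $\gamma_j^2 = 1$ for $j > p$.

\item
For each arrow $f : x \to y$ and unit vector $l \in L_f$, a map
$\rho_l : E_x \to E_y$, linear in $l$, which is unitary if $\phi(f) = 1$ and
anti-unitary if $\phi(f) = -1$. These satisfy
$$
\rho_l\rho_{l'} = \rho_{\tau(l \otimes l')}, \qquad
\rho_l\epsilon = c(f)\epsilon\rho_l, \qquad
\rho_l\gamma_j = c(f)\gamma_j\rho_l.
$$
\end{itemize}
We call $\rho_l$, $\epsilon$ and $\gamma_j$ the \textit{symmetries}, and
give them the signs $c(\rho_l) = c(f)$ and $c(\epsilon) = c(\gamma_j) = -1$.

Let $\mathrm{B}(E)$ be the $C^*$-algebra of bounded families
$T = (T_x)_{x \in \X_0}$ of complex linear operators such that $T$ and $T^*$
are strongly continuous in local trivializations. Let $\mathrm{K}(E)$ consist
of the norm continuous families of compact operators. A bounded, strongly
convergent net converges uniformly on compact sets. Hence $\mathrm{K}(E)$ is
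independent of the trivializations and is a closed ideal. We write
$T \equiv T'$ if $T - T' \in \mathrm{K}(E)$.

We say that $T$ is \textit{even} if $sT = Ts$ for all symmetries $s$, and
\textit{odd} if $sT = c(s)Ts$ for all $s$. An isomorphism of bundles is an
even unitary. All functions $h$ to which we apply the functional calculus
satisfy $h(\bar{z}) = \overline{h(z)}$, so that
$s\,h(T)s^{-1} = h(sTs^{-1})$ holds for anti-unitary $s$ too.

Let $\Pi E$ be the bundle $E$ with each symmetry $s$ replaced by $c(s)s$,
and put
$$
E^\infty = E \oplus \Pi E \oplus E \oplus \Pi E \oplus \cdots
= E \oplus \Pi E^\infty.
$$
A matrix $(T_{mn})$ of operators on $E$ is odd on $E^\infty$ if $T_{mn}$ is
odd for $m - n$ even, and even for $m - n$ odd. For example,
$\Gamma = \left(\begin{smallmatrix} 0 & -1 \\ 1 & 0 \end{smallmatrix}\right)$
is odd on $E \oplus \Pi E$.

\begin{dfn}
A bundle $E$ is \textit{stable} if $E \cong E^\infty$.
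\end{dfn}

If $E$ is stable, then any non-empty, finite or countable sum of copies of
$E$ and $\Pi E$ is isomorphic to $E$. Pull-backs of stable bundles are
stable.

The $K$-groups of \cite{Go} are defined by means of a \textit{locally
universal} bundle $E$, namely one which contains every bundle as a direct
summand over every open full subgroupoid. Such an $E$ is stable: writing
$E \cong E^\infty \oplus E'$, we get
$$
E \cong E^\infty \oplus E^\infty \oplus E'
\cong E^\infty \oplus E \cong E^\infty.
$$

\subsection{Cycle}

We fix a full subgroupoid $\Y \subset \X$, possibly empty.

\begin{dfn} \label{dfn:cycle}
We consider three kinds of \textit{cycles} on a bundle $E$.
\begin{itemize}
\item[(a)]
A \textit{Fredholm cycle} is an odd skew-adjoint $A \in \mathrm{B}(E)$ with
$\lVert A \rVert \le 1$ and $A^2 \equiv -1$. It is \textit{degenerate} at
$x$ if $A_x^2 = -1$.

\item[(b)]
A \textit{unitary cycle} is a unitary $U \in \mathrm{B}(E)$ with
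$U \equiv -1$ and $sU = U^{c(s)}s$ for all symmetries $s$. It is degenerate
at $x$ if $U_x = -1$.

\item[(c)]
A \textit{pair} $(J, J')$ consists of everywhere degenerate Fredholm cycles
with $J \equiv J'$. It is degenerate at $x$ if $J_x = J'_x$.
\end{itemize}
All cycles are required to be degenerate on $\Y$. A homotopy is a cycle on
$E \times I$ over $(\X \times I, \Y \times I)$. We write $\Fr(E)$, $\Un(E)$
and $\Pa(E)$ for the sets of homotopy classes. A \textit{loop} is a Fredholm
cycle on $E \times I$ over
$(\X \times I, \Y \times I \cup \X \times \partial I)$, and $\Omega\Fr(E)$
is the set of homotopy classes of loops.
\end{dfn}

We will often use the following remark. If two Fredholm cycles satisfy
$A \equiv A'$ and agree on $\Y$, then the segment $(1 - u)A + uA'$ is a
homotopy between them.

\subsection{Stabilization and cancellation}

From now on, $E$ is stable.

\begin{lem} \label{lem:stabilization}
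Let $a$ be a cycle of any kind on a bundle $E' \cong E$.
\begin{itemize}
\item[(a)]
The homotopy class $[a]$ of $waw^{-1}$ is independent of the isomorphism
$w : E' \to E$.

\item[(b)]
If $d$ is an everywhere degenerate cycle on a bundle isomorphic to $E$, then
$[a \oplus d] = [a]$.
\end{itemize}
\end{lem}

\begin{proof}
We identify $E$ with $E \otimes L^2(I)$. Let $v_t$ and $v'_t$ be the
isometries which rescale $L^2(I)$ onto $L^2[0, t]$ and $L^2[t, 1]$. For
$T, T' \in \mathrm{B}(E)$, put
$$
T \boxplus_t T' = v_t T v_t^* + v'_t T' {v'_t}^*,
$$
omitting the first term at $t = 0$ and the second at $t = 1$. This is
strongly continuous in $(x, t)$, because the projection onto the functions
supported in a shrinking interval tends strongly to $0$.

For an automorphism $w$ of $E$, the automorphisms $w \boxplus_t 1$ connect
$1$ to $w$. This proves (a). For (b), we may assume that $a$ and $d$ are
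cycles on $E$. Then $a \boxplus_t d$, for $1/2 \le t \le 1$, connects a
cycle isomorphic to $a \oplus d$ with $a$. It is a homotopy of cycles: the
operator required to be compact is $v_t T v_t^*$, where $T$ is $1 + A^2$,
$1 + U$ or $J - J'$ for the cycle $a$, and this is norm continuous for
$t \ge 1/2$.
\end{proof}

Everywhere degenerate cycles exist: take $\Gamma$, $-1$ and
$(\Gamma, \Gamma)$. Thus the direct sum makes $\Fr(E)$, $\Un(E)$, $\Pa(E)$
and $\Omega\Fr(E)$ into abelian monoids, in which such cycles represent zero.

For Fredholm cycles $A$ and $A'$ on $E$, we put $k = (1 + A^2)^{1/2}$ and
$k' = (1 + A'^2)^{1/2}$. These are even and lie in $\mathrm{K}(E)$. The
operator
$$
M(A, A') = \begin{pmatrix} A & -k \\ k & -A' \end{pmatrix}
\equiv A \oplus (-A')
$$
on $E \oplus \Pi E$ is odd and skew-adjoint, and
\begin{equation} \label{eq:square}
1 + M(A, A')^2 =
\begin{pmatrix} 0 & kA' - Ak \\ kA - A'k & k'^2 - k^2 \end{pmatrix}.
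\end{equation}

\begin{lem} \label{lem:cancellation}
The monoid $\Fr(E)$ is a group. If $e^{\pi A} = e^{\pi A'}$, then
$[A] = [A']$.
\end{lem}

\begin{proof}
On the segment $[-i, i]$, the functions $(1 + z^2)^{1/2}$ and
$z(1 + z^2)^{1/2}$ vanish at both ends, so they are continuous functions of
$e^{\pi z}$. Thus $e^{\pi A} = e^{\pi A'}$ implies $k = k'$ and $Ak = A'k'$,
and \eqref{eq:square} vanishes. The segment from $A \oplus (-A')$ to the
degenerate cycle $M(A, A')$ gives $[A] + [-A'] = 0$, where $-A'$ lives on
$\Pi E$. The case $A = A'$ shows that inverses exist, and the general case
then gives $[A] = [A']$.
\end{proof}

\subsection{The $K$-groups}
\label{subsec:groups}

Let $E$ be locally universal. The Fredholm families in \cite{Go} carry the
topology of \cite{A-Se}, in which $A$ is continuous in the compact open
topology and $1 + A^2$ in norm. On bounded sets of operators, the compact
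open topology is the strong topology. Hence, for $\Y = \emptyset$, we have
by definition
$$
{}^\phi K^{(\tau, c) + (p, q)}(\X) = \Fr(E).
$$

For $p = q = 0$, the group ${}^\phi K^{(\tau, c) - n}(\X)$ consists of the
classes of Fredholm cycles on the pull-back of $E$ to the mapping cylinder
of $\X \times \partial I^n \subset \X \times I^n$ which are invertible on
the free end. Here ``invertible'' may be replaced by ``degenerate''. Indeed,
we can gradually attach the path $A\lvert A \rvert^{-u}$, $u \in I$, to the
free end, and this path is constant if $A$ is already degenerate there. The
cylinder is homeomorphic to $\X \times I^n$. Therefore
${}^\phi K^{(\tau, c) - n}(\X)$ is the group $\Fr(E \times I^n)$ taken over
$(\X \times I^n, \X \times \partial I^n)$.


\section{Fredholm formulation and Karoubi formulation}
\label{sec:Karoubi}

\subsection{The first matrix}

For a Fredholm cycle $A$, the operator $e^{\pi A}$ is a unitary cycle,
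because $e^{\pm\pi i} = -1$. This defines a homomorphism
$\exp : \Fr(E) \to \Un(E)$.

To invert it, we write a unitary cycle as $U = C + S$, with
$C = (U + U^*)/2$ and $S = (U - U^*)/2$. The conditions on $U$ say that $C$
is even and self-adjoint, $S$ is odd and skew-adjoint, and
\begin{equation} \label{eq:circle}
CS = SC, \qquad C^2 - S^2 = 1, \qquad C \equiv -1, \qquad S \equiv 0.
\end{equation}
Let $C_\pm = (\lvert C \rvert \pm C)/2$, so that $C_+C_- = 0$ and
$C_+ \equiv 0$. On $E^\infty$, we define
\begin{equation} \label{eq:first_chain}
\Lambda(U) =
\begin{pmatrix}
S & -C_- & & & \\
C_- & -S & -C_+ & & \\
& C_+ & S & -C_- & \\
& & C_- & -S & \ddots \\
& & & \ddots & \ddots
\end{pmatrix}.
\end{equation}
We also define continuous maps $g$ of $[-i, i]$ and $h$ of the unit circle by
$$
g(ia) =
\begin{cases}
i \sin \pi a, & (\lvert a \rvert \le 1/2) \\
i \operatorname{sgn} a, & (\lvert a \rvert \ge 1/2)
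\end{cases}
\qquad
h(e^{\pi z}) = e^{\pi g(z)}.
$$

\begin{lem} \label{lem:first_chain}
The operator $\Lambda(U)$ is a Fredholm cycle, and
$e^{\pi\Lambda(U)} = h(U) \oplus (-1)$ on $E \oplus \Pi E^\infty$.
\end{lem}

\begin{proof}
The matrix $\Lambda = \Lambda(U)$ is odd and skew-adjoint. Its entries
commute with one another. In $\Lambda^2$, the entries next to the diagonal
cancel, and those at distance two are $C_+C_- = 0$. The diagonal entries are
$S^2 - C_-^2 - C_+^2 = -1$, except that the first one lacks the term
$-C_+^2$. Thus
$$
1 + \Lambda^2 = C_+^2 \oplus 0.
$$
It follows that $\Lambda^2 \equiv -1$, that $\lVert \Lambda \rVert \le 1$,
and that $\Lambda$ is degenerate wherever $U$ is.

In the first summand $E_x$, consider the spectral subspace on which $C > 0$.
Since $C_-$ vanishes there, this subspace is invariant under $\Lambda$,
which acts on it as $S$. So $e^{\pi\Lambda} = e^{\pi S} = h(U)$ on this
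subspace. On its orthogonal complement in $E^\infty_x$, we have
$\Lambda^2 = -1$, and hence $e^{\pi\Lambda} = -1$. As $h(z) = -1$ for
$\mathrm{Re}\,z \le 0$, the formula follows.
\end{proof}

\begin{thm} \label{thm:exponential}
The homomorphism $\exp : \Fr(E) \to \Un(E)$ is bijective, and its inverse is
induced by $\Lambda$.
\end{thm}

\begin{proof}
The formula \eqref{eq:first_chain} applies to homotopies as well, so that
$\Lambda$ is defined on classes. For $u \in I$, the map
$g_u(z) = (1 - u)z + ug(z)$ of $[-i, i]$ is an odd function which fixes
$\pm i$. Hence $h_u(e^{\pi z}) = e^{\pi g_u(z)}$ defines a map of the circle
which fixes $-1$ and commutes with the complex conjugation. The homotopies
$g_u(A)$ and $h_u(U)$ show that $[g(A)] = [A]$ and $[h(U)] = [U]$.

By Lemmas \ref{lem:first_chain} and \ref{lem:stabilization}, we have
$[e^{\pi\Lambda(U)}] = [h(U)] = [U]$. Conversely, let $A$ be a Fredholm
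cycle, and $d$ an everywhere degenerate Fredholm cycle on $\Pi E^\infty$.
The cycles $\Lambda(e^{\pi A})$ and $g(A) \oplus d$ have the same
exponential $h(e^{\pi A}) \oplus (-1)$. Lemma \ref{lem:cancellation} gives
$[\Lambda(e^{\pi A})] = [g(A) \oplus d] = [A]$.
\end{proof}

\subsection{Gradation}

A \textit{gradation} of a bundle is a self-adjoint involution
$\eta \equiv \epsilon$ such that $s\eta = c(s)\eta s$ for $s = \rho_l$ and
$s = \gamma_j$. By definition, ${}^\phi\K^{(\tau, c) + (p, q)}(\X)$ is the
monoid of homotopy classes of gradations of a locally universal bundle.

Let $\acute{E}$ be obtained from $E$ by keeping $\epsilon$, and replacing
each other symmetry $s$ by $\acute{s} = s$ if $c(s) = 1$ and by
$\acute{s} = s\epsilon$ if $c(s) = -1$. If $c(s) = c(s') = -1$, then
$\acute{s}\acute{s}' = -ss'$. So $\acute{E}$ is a bundle with twist
$(\acute{\tau}, c)$ and $Cl_{q, p}$-action. The operation
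$E \mapsto \acute{E}$ is its own inverse and does not change the even
operators. Hence it preserves the local universality.

\begin{proof}[Proof of Theorem \ref{thm:main} (a)]
Put $\eta = -U\epsilon$. Then $\eta$ is a self-adjoint involution if and
only if $U$ is unitary and $\epsilon U\epsilon = U^{-1}$. Also,
$\eta \equiv \epsilon$ if and only if $U \equiv -1$. Given these, the
relation $\acute{s}\eta = c(s)\eta\acute{s}$ says that $\acute{s}$ commutes
with $U$, which means $sU = U^{c(s)}s$. Thus $U \mapsto -U\epsilon$ is a
bijection from the unitary cycles on $E$ to the gradations of $\acute{E}$,
compatible with sums and homotopies. Its composition with $\exp$ is
$\vartheta$, and Theorem \ref{thm:exponential} applies.
\end{proof}

The maps $\vartheta$ above and $\AS$ below are natural, because they are
given by fiberwise formulas which commute with direct sums and preserve
degenerate cycles.


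\section{The Bott periodicity}
\label{sec:Bott}

\subsection{The second matrix}

A pair $(J, J')$ defines the loop $(1 - t)J + tJ'$. We write
$\ell : \Pa(E) \to \Omega\Fr(E)$ for the induced homomorphism.

\begin{lem} \label{lem:straighten}
Let $B$ and $Q$ be loops on the same bundle, with $Q$ everywhere degenerate.
Suppose that $Q \equiv B$, and that $Q = B$ at $t = 0$ and on $\Y \times I$.
Then $[B] = \ell[Q_1, B_1]$.
\end{lem}

\begin{proof}
The loop $B$ is joined by a segment to the loop $(1 - t)Q_t + tB_t$, because
the two are congruent and agree at $t = 0, 1$ and on $\Y \times I$. Next,
consider
$$
(1 - t)Q_{t + u(1 - t)} + tB_{t + u(1 - t)}, \qquad u \in I.
$$
It takes the degenerate values $Q_u$ at $t = 0$ and $B_1$ at $t = 1$. So it
is a homotopy of loops, and it ends at $(1 - t)Q_1 + tB_1$.
\end{proof}

The next lemma supplies such a $Q$ for any loop, after a stabilization.

\begin{lem} \label{lem:second_chain}
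A loop $A$ on $E$ determines everywhere degenerate loops $Q$ on $E^\infty$
and $R$ on $\Pi E^\infty$ such that $Q \equiv A \oplus R$, with equality at
$t = 0$ and on $\Y \times I$. Their values over $x \in \X_0$ depend only on
the path $t \mapsto A_{x, t}$.
\end{lem}

\begin{proof}
We put $A_t = A_0$ for $t \le 0$. For $x \in \X_0$ and $r \ge 0$, let
$$
\omega(x, r) = \max_{t, u \in I}\,
\lVert 1 + M(A_{x, t}, A_{x, t - ur})^2 \rVert.
$$
The operators inside the norm form a norm continuous, even family. Hence
$\omega$ is continuous, and is invariant under the arrows of $\X$. It is
non-decreasing in $r$, and $\omega(x, 0) = 0$ by \eqref{eq:square}.
Therefore the equation $\omega(x, \delta) + \delta = 1/2$ has a unique
solution $\delta = \delta(x) > 0$, which is continuous and invariant.

For any $t \le 1$, the operator $M_t = M(A_t, A_{t - \delta})$ satisfies
$\lVert 1 + M_t^2 \rVert \le 1/2$ and $M_t^2 \equiv -1$. So
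$N_t = M_t(-M_t^2)^{-1/2}$ is an everywhere degenerate Fredholm cycle on
$E \oplus \Pi E$, and
$$
N_t \equiv A_t \oplus (-A_{t - \delta}).
$$
Equality holds wherever $A_t$ is degenerate together with $A_{t - \delta}$,
in particular for $t \le 0$ and over $\Y$. Now we define
\begin{equation} \label{eq:second_chain}
Q_t = N_t \oplus N_{t - 2\delta} \oplus N_{t - 4\delta} \oplus \cdots,
\qquad
R_t = -Q_{t - \delta},
\end{equation}
and compare them with the diagonal matrix
$$
D_t = A_t \oplus (-A_{t - \delta}) \oplus A_{t - 2\delta} \oplus
(-A_{t - 3\delta}) \oplus \cdots.
$$
These families are bounded and strongly continuous. Since $\delta$ is
locally bounded away from $0$, the difference $Q_t - D_t$ has, locally on
$\X_0$, only finitely many non-zero blocks. Hence $Q_t \equiv D_t$ as
families in $(x, t)$, with equality for $t \le 0$ and over $\Y$. We conclude
that
$$
Q_t \equiv D_t = A_t \oplus (-D_{t - \delta}) \equiv A_t \oplus R_t,
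$$
with equality at $t = 0$ and over $\Y$.
\end{proof}

\begin{prop} \label{prop:loop}
The homomorphism $\ell : \Pa(E) \to \Omega\Fr(E)$ is bijective.
\end{prop}

\begin{proof}
To a loop $A$, we assign the pair $\partial A = (Q_1, A_1 \oplus R_1)$.
Applying Lemma \ref{lem:second_chain} over $\X \times I$, we see that
$\partial$ carries homotopies to homotopies. Lemmas \ref{lem:straighten} and
\ref{lem:stabilization} give $\ell[\partial A] = [A \oplus R] = [A]$.

Conversely, let $A_t = (1 - t)J + tJ'$. Then
$Q_t \equiv A_t \oplus R_t \equiv J' \oplus R_t$, with equalities over $\Y$.
So $(Q_t, J' \oplus R_t)$ is a homotopy of pairs. It starts at
$(J, J') \oplus (R_0, R_0)$ and ends at $\partial A$. Hence
$[\partial A] = [J, J']$.
\end{proof}

\subsection{Pair and unitary cycle}

Let $E$ now be a stable bundle with $Cl_{p + 1, q}$-action, and $\gamma$ one
of the generators with $\gamma^2 = -1$. Forgetting $\gamma$, we get a stable
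bundle $E^\flat$ with $Cl_{p, q}$-action. On $E^\flat$, the operator
$\gamma$ is an everywhere degenerate Fredholm cycle.

\begin{lem} \label{lem:pair}
The assignment $j(C + S) = (\gamma C + S, -\gamma)$ induces an isomorphism
$j : \Un(E) \to \Pa(E^\flat)$.
\end{lem}

\begin{proof}
We decompose an odd skew-adjoint operator $J$ on $E^\flat$ into its parts
commuting and anti-commuting with $\gamma$. This writes it uniquely as
$J = \gamma C + S$, where $C$ is even and self-adjoint on $E$, and $S$ is
odd and skew-adjoint on $E$. The corresponding decomposition of $J^2$ is
$$
J^2 = (S^2 - C^2) + \gamma(CS - SC).
$$
Thus the conditions $J^2 = -1$ and $J \equiv -\gamma$ amount to
\eqref{eq:circle}, and $j$ identifies the unitary cycles with the pairs
whose second entry is $-\gamma$.

It remains to normalize the second entry of an arbitrary pair $(J, J')$. On
$E^\flat \oplus \Pi E^\flat$, the operator $\mathbf{J}' = J' \oplus (-J')$
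anti-commutes with $\Gamma$. Hence
$$
r(J') = (1 - \Gamma\mathbf{J}')/\sqrt{2}
$$
is an even unitary, and $r(J')\mathbf{J}' = \Gamma r(J')$. The automorphism
$w = r(-\gamma)^{-1}r(J')$ therefore carries $\mathbf{J}'$ to
$(-\gamma) \oplus \gamma$, which is the negative of the generator on
$E \oplus \Pi E$. So there is a unique unitary cycle $\nu(J, J')$ on
$E \oplus \Pi E$ such that
$$
j(\nu(J, J')) = w\bigl((J, J') \oplus (-J', -J')\bigr)w^{-1}.
$$
The same formula applies to homotopies, and Lemma \ref{lem:stabilization}
gives $j[\nu(J, J')] = [J, J']$. If $J' = -\gamma$, then $w = 1$, so that
$\nu(j(U)) = U \oplus (-1)$. Hence $\nu$ induces the inverse of $j$.
\end{proof}

\subsection{The Atiyah-Singer map}

For a Fredholm cycle $A$ on $E$, the formula
$$
\AS(A)_t = \gamma\cos\pi t + A\sin\pi t
$$
defines a loop on $E^\flat$, since $1 + \AS(A)_t^2 = (1 + A^2)\sin^2\pi t$.

\begin{thm} \label{thm:Atiyah_Singer}
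The homomorphism $\AS : \Fr(E) \to \Omega\Fr(E^\flat)$ is bijective.
\end{thm}

\begin{proof}
We write $e^{\pi tA} = C_t + S_t$ for the decomposition into the
self-adjoint and skew-adjoint parts, and put $Q_t = \gamma C_t + S_t$. As in
the proof of Lemma \ref{lem:pair}, we have $Q_t^2 = -1$. Since
$A^2 \equiv -1$, we have $C_t \equiv \cos\pi t$ and
$S_t \equiv A\sin\pi t$, with equalities at $t = 0$ and over $\Y$. Thus
Lemma \ref{lem:straighten} applies to $B = \AS(A)$, and gives
$$
[\AS(A)] = \ell[\gamma C_1 + S_1, -\gamma] = (\ell \circ j \circ \exp)[A].
$$
The three maps on the right are bijective by Proposition \ref{prop:loop},
Lemma \ref{lem:pair} and Theorem \ref{thm:exponential}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (b)]
If $E$ is locally universal, then so is $E^\flat$. Indeed, any bundle $V$
with $Cl_{p, q}$-action is a summand of $V \oplus \Pi V$, on which $\Gamma$
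serves as an additional generator. We start from a locally universal bundle
with $Cl_{n, 0}$-action, and apply Theorem \ref{thm:Atiyah_Singer} over
$(\X \times I^m, \X \times \partial I^m)$ for $m = 0, \ldots, n - 1$. In
view of \S\S\ref{subsec:groups}, this yields
${}^\phi K^{(\tau, c) + (n, 0)}(\X) \cong {}^\phi K^{(\tau, c) - n}(\X)$.

The periodicity is now algebraic. Each of $Cl_{8, 0}$ and $Cl_{1, 1}$ is
isomorphic, as a graded algebra, to $\mathrm{End}(\Delta)$ for a
finite-dimensional graded real vector space $(\Delta, \epsilon_\Delta)$
\cite{ABS,Kar}. We let the new generators act on $E \otimes \Delta$ through
$\Delta$. We extend a symmetry $s$ of $E$ as $s \otimes 1$ if $c(s) = 1$,
and as $s \otimes \epsilon_\Delta$ if $c(s) = -1$. By Morita equivalence,
every bundle with the enlarged Clifford action has this form, so that
$E \mapsto E \otimes \Delta$ preserves the local universality. The Fredholm
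cycles on $E \otimes \Delta$ are exactly the operators
$A \otimes \epsilon_\Delta$ with $A$ a Fredholm cycle on $E$. Hence the
group ${}^\phi K^{(\tau, c) + (p, q)}(\X)$ is unchanged when $(8, 0)$ or
$(1, 1)$ is added to $(p, q)$. If $\phi$ is trivial, then all symmetries are
complex linear, and the same argument applies to
$Cl_{2, 0} \otimes \C \cong \mathrm{End}_{\C}(\C \oplus \Pi\C)$.
\end{proof}

For $n > 0$, one defines ${}^\phi K^{(\tau, c) + n}$ as
${}^\phi K^{(\tau, c) + n - 8m}$ with $8m \ge n$. By the proof above, this
is isomorphic to the groups of bidegrees $(8m - n, 0)$, $(8m, n)$ and
$(0, n)$. So we recover the singly graded form of (a).

\begin{cor}
For $n \ge 0$, the map $\vartheta$ induces an isomorphism
$$
{}^\phi K^{(\tau, c) + n}(\X) \cong
{}^\phi\K^{(\acute{\tau}, c) + (n, 0)}(\X).
$$
\end{cor}


\section{Karoubi's triples of finite rank}
\label{sec:finite}

In this section, $\X = X/\!/G$ with $G$ finite and $X$ compact Hausdorff,
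and $E$ is locally universal. A \textit{triple} $(V, \eta_0, \eta_1)$ is a
bundle $V$ of finite rank with grading $\eta_1$, together with a gradation
$\eta_0$. The group ${}^\phi\K^{(\tau, c) + (p, q)}_G(X)_{\fin}$ is the
monoid of isomorphism classes of triples, modulo the triples in which
$\eta_0$ is homotopic to $\eta_1$. The inverse of $[V, \eta_0, \eta_1]$ is
$[V, \eta_1, \eta_0]$, since a rotation of $V \oplus V$ deforms
$\eta_0 \oplus \eta_1$ into $\eta_1 \oplus \eta_0$.

As $E$ contains $V \otimes \ell^2$ as a summand, we have
$V \oplus E \cong E$. The map $\jmath$ sends a triple to the gradation
$\eta_0 \oplus \epsilon$ of $V \oplus E$. Gradations are unitary cycles in
disguise by \S\ref{sec:Karoubi}, so Lemma \ref{lem:stabilization} shows that
$\jmath$ is a well-defined homomorphism.

\begin{lem} \label{lem:finite_rank}
There is a bundle $W$ of finite rank such that $E \cong W \otimes \ell^2$.
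\end{lem}

\begin{proof}
Let $\Sigma_x$ be the set of formal words
$\rho_l\epsilon^{a_0}\gamma_1^{a_1} \cdots \gamma_{p+q}^{a_{p+q}}$, where
$a_j \in \{ 0, 1 \}$ and $l$ is a unit vector over an arrow starting at $x$.
It is a finite union of circles, and we give it the uniform probability
measure. The relations among the symmetries make $\bigcup_x \Sigma_x$ into
a groupoid over $X$. Let $W_x \subset L^2(\Sigma_x; \R)$ be the
finite-dimensional space of functions which are real linear in $l$. The
right translations make $W$ into a twisted bundle, whose complex structure
is the action of the scalars over the identity arrows.

A finite partition of unity gives a real linear isometry
$\iota : E \to X \times \ell^2_{\R}$ with continuous adjoint. Then
$\xi \mapsto (s \mapsto \iota(s\xi))$ is an isometry
$E \to W \otimes_{\R} \ell^2_{\R}$ with continuous adjoint, and it commutes
with the symmetries. Thus each of $E$ and $W \otimes \ell^2$ is a summand of
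the other. Each is also isomorphic to its own double. Hence both are
isomorphic to $E \oplus (W \otimes \ell^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (c)]
Let $P_n$ be the projection of $E = W \otimes \ell^2$ onto the sum $W_n$ of
the first $n$ copies of $W$. For a gradation $\eta$, we put
$$
T_n = \epsilon + P_n(\eta - \epsilon)P_n.
$$
Since $\eta - \epsilon \in \mathrm{K}(E)$ and $X$ is compact, we have
$\lVert T_n - \eta \rVert < 1$ for large $n$. Every operator $T$ on the
segment from $\eta$ to $T_n$ is then invertible, and
$T\lvert T \rvert^{-1}$ is a gradation. So $\eta$ is homotopic to
$T_n\lvert T_n \rvert^{-1}$, which preserves $W_n$ and equals $\epsilon$ on
its complement. This proves that $\jmath$ is surjective.

If $\jmath[V, \eta_0, \eta_1] = 0$, then $\eta_0 \oplus \epsilon$ is
homotopic to $\eta_1 \oplus \epsilon$ on $V \oplus E$. We apply the same
compression to this homotopy over $X \times I$, using the projections
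$1 \oplus P_n$. The two ends are unchanged, so that $\eta_0 \oplus \epsilon$
and $\eta_1 \oplus \epsilon$ are homotopic on $V \oplus W_n$ for large $n$.
Hence $[V, \eta_0, \eta_1] = 0$, and $\jmath$ is injective.
\end{proof}


\end{document}
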